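# Weighted Edge Colouring with Bins plus Volume Colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted edge colouring lets edges share a colour at a vertex as long as their weights sum to at most one. Two local quantities bound the number of colours from below: the maximum weighted degree $\Delta$, and the largest number $\mathrm{bp}$ of unit bins needed for the edges at one vertex. Chung and Ross conjectured in 1991 that $2\,\mathrm{bp}-1$ colours suffice for bipartite multigraphs.

We prove that the sum of the two lower bounds, $\mathrm{bp}+\lceil\Delta\rceil$, always suffices. This holds for arbitrary weights and every value of $\mathrm{bp}$, even if each edge must take its colour from its own list. The conjecture follows for all instances except those with $\mathrm{bp}=\lceil\Delta\rceil$, where our bound is one too large. For multigraphs that need not be bipartite we determine the worst case in terms of $\lceil\Delta\rceil$ exactly: it is $3\lceil\Delta\rceil-2$.

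## 1 Introduction

Edge colouring describes how to assign connections to shared channels when each connection needs a whole channel. If a connection needs only part of a channel, we obtain a common generalisation of edge colouring and bin packing. The edges of a multigraph $G$ have weights in $(0,1]$, and a colouring is *feasible* if, at every vertex, the edges of each colour have total weight at most $1$.

Let $\Delta(G)$ be the largest total weight at a vertex. Let $\mathrm{bp}(G)$ be the least number of unit bins that suffices to pack the edges at any one vertex. Every feasible colouring uses at least $\mathrm{bp}(G)\ge\lceil\Delta(G)\rceil$ colours.

If $G$ is bipartite and all weights are $1$, then $\mathrm{bp}(G)$ colours suffice by Kőnig's theorem. With other weights the local packings may be incompatible. For example, join $u$ and $v$ by two edges of weight $0.4$. Attach two pendant edges of weight $0.6$ to $u$, and one of weight $1$ to $v$. Two bins suffice at every vertex. With only two colours, however, $u$ forces the parallel edges to differ and $v$ forces them to agree.

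> **Conjecture** (Chung and Ross [2]). Every weighted bipartite multigraph $G$ with at least one edge has a feasible colouring with $2\,\mathrm{bp}(G)-1$ colours.

**Contributions and Outline.** Our main result (Theorem 3) is that a weighted bipartite multigraph can be feasibly coloured from arbitrary lists of size
$$\mathrm{bp}(G)+\lceil\Delta(G)\rceil .$$
This proves the conjecture, in its list version, whenever $\Delta(G)\le \mathrm{bp}(G)-1$. We do not prove the whole conjecture. If $\mathrm{bp}(G)=\lceil\Delta(G)\rceil$, our bound exceeds the conjectured one by a single colour.

Section 2 fixes notation. Section 3 constructs one colour class from a priority order at each vertex, and Section 4 chooses these orders. Each edge gets high priority at one endpoint and low priority at the other. A vertex ranks its high-priority edges by decreasing weight, followed by its low-priority edges by increasing weight. Space wasted in a colour can then be charged to edges of low priority.

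Section 5 gives the consequences for Clos networks, and the sharp bound for general multigraphs.

**Related Research and Motivation.** The conjecture comes from routing in three-stage Clos networks, where the colours are the middle switches. Du, Gao, Hwang and Kim [4] proved the bound $\frac{41}{16}\mathrm{bp}+O(1)$, and Correa and Goemans [3] improved it to $2.548\,\mathrm{bp}+o(\mathrm{bp})$. The best explicit bounds we know of for all instances are $\lceil\frac94\Delta\rceil$, by Feige and Singh [5], and $\lceil 2.2223\,\mathrm{bp}\rceil$, by Khan and Singh [9]. Ngo and Vu [11] settled the case $\mathrm{bp}=2$ and gave the lower bound $\frac54\mathrm{bp}$.

The closest recent work is by Gajjala and Khan [7]. They prove the upper bounds $(2+o(1))\Delta$ and $(1.62+o(1))\,\mathrm{bp}$, and raise the lower bound to $\frac43\mathrm{bp}$. In particular, the conjecture holds once $\mathrm{bp}$ is sufficiently large. For ordinary colourings their upper bounds are asymptotically stronger than ours. Theorem 3 has no error term, so it gives the conjectured number of colours at every size, and it also covers lists. Gajjala and Khan further prove the bound $3\lceil\Delta\rceil$ for general multigraphs, which Theorem 9 sharpens.

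Our proof uses several known ideas. Colouring a greedily chosen subgraph of bounded degree first is due to Feige and Singh [5], and is also used in [7, 9]. Building colour classes one at a time as stable sets of edges is the method of Galvin [8]. Lemma 2 is an instance of Fleiner's fixed-point argument [6]. Reserving a whole bin for an item that leaves no usable space is the device behind the lower bound of Martello and Toth [10].

## 2 Weighted Colourings

All multigraphs are finite and loopless. A *weighted multigraph* is $G=(V,E)$ together with $w:E\to(0,1]$. We write $E_v$ for the set of edges at $v$, and $w(X)=\sum_{e\in X}w(e)$ for $X\subseteq E$. Thus $\Delta(G)=\max_v w(E_v)$. Also, $\mathrm{bp}(G)\le m$ means that each $E_v$ can be partitioned into $m$ possibly empty *bins*, each of weight at most $1$.

A *list assignment* gives each edge $e$ a finite set $L(e)$ of colours. We call $G$ *$K$-choosable* if, whenever all lists have size $K$, there is a feasible colouring that gives each edge a colour from its list. A colouring is *proper* if any two edges with a common endpoint have different colours. Proper colourings are feasible for all weights.

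We use two published results.

**Theorem 1.** *Let $H$ be a multigraph in which each vertex meets at most $D$ edges.*

1. *(Galvin [8]) If $H$ is bipartite, it has a proper edge colouring from any lists of size $D$.*
2. *(Borodin, Kostochka and Woodall [1]) In general, $H$ has a proper edge colouring from any lists of size $\lfloor 3D/2\rfloor$.*

## 3 Cutoffs

Suppose that each vertex accepts edges in its own order of priority, and stops at the first edge that does not fit. In a bipartite graph, these choices can be made to agree at the two ends of every edge.

**Lemma 2.** *Let $U$ be the edge set of a weighted bipartite multigraph. For each vertex $v$, let $\kappa(v)\ge0$ and let $<_v$ be a linear order on the set $U_v$ of edges at $v$. There is a set $M\subseteq U$ with the following properties, where $M_v=M\cap U_v$.*

1. *$w(M_v)\le\kappa(v)$ for every $v$.*
2. *For every $e\in U\setminus M$ there are an endpoint $v$ of $e$ and an edge $f\le_v e$ such that all edges of $M_v$ come strictly before $f$ in $<_v$, and $w(M_v)+w(f)>\kappa(v)$.*

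*Proof.* Call the sides of the bipartition $1$ and $2$. For $X\subseteq U$, let $C_i(X)$ consist of those $e\in X$ whose endpoint $v$ on side $i$ satisfies
$$w(\{g\in X\cap U_v : g\le_v e\})\le\kappa(v).$$
At each vertex $v$ on side $i$, the set $C_i(X)$ is thus the longest initial segment of $X\cap U_v$ that fits into $\kappa(v)$. Put $R_i(X)=X\setminus C_i(X)$. If $X\subseteq X'$, then $R_i(X)\subseteq R_i(X')$.

It follows that the map $Y\mapsto U\setminus R_1(U\setminus R_2(Y))$ preserves inclusion. Iterating it from $\emptyset$ gives an increasing sequence, which ends in a fixed point $Y$. With $X=U\setminus R_2(Y)$ we have
$$U\setminus X=R_2(Y)\subseteq Y,\qquad U\setminus Y=R_1(X)\subseteq X .$$
Hence $X\cup Y=U$, and $M=X\cap Y$ equals both $C_1(X)$ and $C_2(Y)$. This gives the first property.

Let $e\notin M$. By symmetry, assume that $e\in X$, and let $v$ be its endpoint on side $1$. Take $f$ to be the first edge of $X\cap U_v$ outside $C_1(X)$. Then $f\le_v e$, and the edges of $X\cap U_v$ before $f$ are exactly those of $M_v$. Since $f\notin C_1(X)$, we have $w(M_v)+w(f)>\kappa(v)$. ∎

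## 4 Choosability

**Theorem 3.** *Let $m\ge n\ge1$ be integers. Every weighted bipartite multigraph $G$ with $\mathrm{bp}(G)\le m$ and $\Delta(G)\le n$ is $(m+n)$-choosable.*

We first construct a feasible partial colouring, and then show that it covers every edge. Put $K=m+n$, so that $K\ge2n$, and fix lists of size $K$. Fix a linear order $\prec$ on $E$ such that $e\prec f$ implies $w(e)\ge w(f)$. An edge is *big* if its weight exceeds $1/3$, and *small* otherwise.

### Constructing the Colouring

**The skeleton.** Scan the edges in the order $\prec$. Add an edge to the *skeleton* unless one of its endpoints already meets $K$ skeleton edges. The other edges are *loose*.

An endpoint $v$ of a loose edge $e$ is *full for $e$* if it meets $K$ skeleton edges that precede $e$ in $\prec$. Every loose edge has such an endpoint. The weight at that endpoint gives $(K+1)w(e)\le n$, so
$$w(e)<\tfrac12\qquad\text{for every loose edge } e. \tag{1}$$

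By Theorem 1(1), the skeleton has a proper colouring from its lists. Fix one. Let $s_c(v)$ be the weight of the skeleton edge of colour $c$ at $v$, or $0$ if there is none.

**Early and late edges.** Each loose edge will be *early* at one endpoint and *late* at the other. For a big loose edge, choose an endpoint that is full for it, and make it early there.

For the small loose edges, list those at each vertex in the order $\prec$. Cut this list into consecutive blocks of two, where the last block may have a single edge. Form an auxiliary multigraph whose nodes are the blocks, and in which each small loose edge joins the blocks that contain it at its two endpoints. The degrees are at most two, so the components are paths and cycles. Orient each component consistently, and make every edge early at its tail and late at its head.

Each block of two now has one early and one late edge. We call the late edge the *partner* of the early one.

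**Lemma 4.** *Let $g\prec f$ be early at $v$, with $g$ small. Then $g$ has a partner at $v$, and its weight is at least $w(f)$.*

*Proof.* The edge $f$ is also small. Since both edges are early, $f$ lies in a later block than $g$. Hence the block of $g$ has two edges, and both precede $f$ in $\prec$. ∎

**The priorities.** Define the order $<_v$ on the loose edges at $v$ as follows. First come the edges that are early at $v$, in the order $\prec$. Then come the edges that are late at $v$, in the reverse of $\prec$.

**The colour classes.** Consider the colours that occur in the lists, one at a time. For a colour $c$, let $U$ be the set of loose edges $e$ such that

- $e$ is still uncoloured,
- $c\in L(e)$, and
- $s_c(v)+w(e)\le1$ at both endpoints $v$ of $e$.

Apply Lemma 2 to $U$, with the orders $<_v$ and the capacities $\kappa(v)=1-s_c(v)$. Give colour $c$ to the resulting set $M_c$.

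The partial colouring obtained in this way is feasible and respects the lists.

### Counting Refusals

Suppose that a loose edge $e$ is uncoloured at the end, and put $a=w(e)$. We say that a colour $c\in L(e)$ *refuses* $e$ at an endpoint $v$ if one of the following holds.

- **(R1)** $s_c(v)>1-a$.
- **(R2)** The set $A_c=M_c\cap E_v$ is nonempty, and there is a loose edge $f_c\le_v e$ such that all edges of $A_c$ come strictly before $f_c$ in $<_v$, and
$$s_c(v)+w(A_c)+w(f_c)>1. \tag{2}$$

Every $c\in L(e)$ refuses $e$ at some endpoint. Indeed, if $e$ was not in $U$ when $c$ was considered, then (R1) holds at an endpoint. Otherwise Lemma 2 supplies $v$ and $f_c$. The set $A_c$ is then nonempty, because $f_c\in U$ implies $s_c(v)+w(f_c)\le1$.

Let $r(v)\le K$ be the number of colours that refuse $e$ at $v$. We bound it separately at the late and the early endpoint.

**Lemma 5.** *Let $e$ be late at $v$. Then $r(v)(1-a)<n$. If $v$ is full for $e$, then $r(v)<n$.*

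**Lemma 6.** *Let $e$ be early at $v$. Then $r(v)<m$. If $v$ is full for $e$, then $r(v)+(K-r(v))\,a<m$.*

In both proofs we write $r=r(v)$ and use the following two observations.

First, suppose that $v$ is full for $e$. Its $K$ skeleton edges have distinct colours, so at least $K-r$ of them have a colour that does not refuse $e$ at $v$. We call these the *spare* edges. Each has weight at least $a$.

Second, call $v$ *crowded* if some big loose edge $g\preceq e$ is early at $v$. By construction, $v$ is then full for $g$. So a crowded vertex is full for $e$, and all its skeleton edges are big.

*Proof of Lemma 5.* We may assume that $r\ge1$. Put $t=\max\{a,1/3\}$ if $v$ is crowded, and $t=a$ otherwise. By (1), we have $t<1/2$. To each refusing colour $c$ we assign a set $X_c\subseteq E_v$ with $w(X_c)>1-t$.

If (R1) holds, let $X_c$ consist of the skeleton edge of colour $c$ at $v$. Otherwise (R2) holds. Let $B_c$ be $A_c$ together with the skeleton edge of colour $c$ at $v$, if there is one. There are three cases.

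1. *$w(f_c)\le a$.* Take $X_c=B_c$. Its weight exceeds $1-a$ by (2).

In the other two cases $w(f_c)>a$. Late edges up to $e$ in $<_v$ have weight at most $a$. Hence $f_c$ is early at $v$, and so are all edges of $A_c$. These edges precede $f_c$ in $\prec$, and $f_c\prec e$.

2. *$w(f_c)>a$ and $A_c$ contains a small edge $g$.* Let $X_c$ be $B_c$ together with the partner of $g$. By Lemma 4 and (2), we have $w(X_c)>1$.
3. *$w(f_c)>a$ and all edges of $A_c$ are big.* Then $v$ is crowded, so all edges of $B_c$ are big. By (1) and (2), the set $B_c$ cannot consist of a single loose edge, so it has at least two edges. Take $X_c=B_c$. Its weight exceeds $2/3\ge1-t$.

The sets $X_c$ are pairwise disjoint. To see this, note that a partner added in case 2 is late and heavier than $e$. It therefore comes after $e$ in $<_v$, and lies in none of the sets $A_{c'}$ used above. Distinct edges also have distinct partners. Summing the weights gives $r(1-t)<n$.

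If $v$ is not full for $e$, then $t=a$ and we are done. If it is full, the spare edges lie in no $X_c$, and each has weight at least $t$. Therefore
$$n>r(1-t)+(K-r)t=r(1-2t)+Kt\ge r(1-2t)+2nt .$$
As $t<1/2$, this gives $r<n$, and in particular $r(1-a)<n$. ∎

*Proof of Lemma 6.* Since $e$ is early at $v$, every edge up to $e$ in $<_v$ is early and has weight at least $a$. Call a refusing colour $c$ *ordinary* if (R1) fails and all edges of $A_c$ are small.

Let $c$ be ordinary. Then $a\le w(f_c)\le1/3$. By Lemma 4, each edge of $A_c$ has a partner of weight at least $w(f_c)$. Let $X_c$ consist of $A_c$ and these partners, together with the skeleton edge of colour $c$ at $v$ if $s_c(v)\ge a$. We claim that $w(X_c)>1$.

If $s_c(v)\ge a$, the claim follows from (2), since there is at least one partner. Suppose that $s_c(v)<a$. Then $s_c(v)$, $w(f_c)$ and each weight in $A_c$ are at most $1/3$, so (2) forces $|A_c|\ge2$. The partners thus have total weight at least $2w(f_c)>w(f_c)+s_c(v)$, and the claim again follows from (2).

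The sets $X_c$ are pairwise disjoint, because partners are late and the edges of the sets $A_c$ are early. They contain neither $e$ nor a spare edge, and all their edges have weight at least $a$.

Fix a partition of $E_v$ into $m$ bins. Let $h$ be the number of refusing colours that satisfy (R1). Their skeleton edges have weight greater than $1-a>1/2$. These edges therefore lie in $h$ different bins, and those bins contain no other edge of weight at least $a$.

*Case 1: $v$ is not crowded.* No big edge up to $e$ in $<_v$ exists, so exactly $r-h$ colours are ordinary. Their sets $X_c$, and $e$ itself, lie in the other $m-h$ bins. Hence
$$(r-h)+a\le m-h,$$
which gives $r<m$. If $v$ is full for $e$, the spare edges also lie in these $m-h$ bins. They add at least $(K-r)a$ to the left side, so $r+(K-r)a<m$.

*Case 2: $v$ is crowded.* Let $j$ be the number of big edges $g\preceq e$ that are early at $v$. These $j$ edges and the $K$ skeleton edges at $v$ are all big, and all have weight at least $a$. A bin holds at most two of them, and each of the $h$ bins above holds only one. Thus $K+j\le2m-h$, that is,
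$$h+j\le m-n .$$
At most $h+j$ refusing colours are not ordinary, so at least $r-(m-n)$ are ordinary. Adding the weights of their sets $X_c$, of the spare edges and of $e$ gives
$$r-(m-n)+(K-r)a+a\le w(E_v)\le n .$$
Hence $r+(K-r)a<m$, which also implies $r<m$. ∎

*Proof of Theorem 3.* Suppose that the construction leaves a loose edge $e=uv$ of weight $a$ uncoloured, where $u$ is full for $e$. Each colour of $L(e)$ refuses $e$ at an endpoint, so $r(u)+r(v)\ge K$.

If $e$ is late at $u$, it is early at $v$. Lemmas 5 and 6 give $r(u)+r(v)<n+m=K$.

If $e$ is early at $u$, it is late at $v$. Lemma 6 gives $r(u)(1-a)<m-Ka$, and Lemma 5 gives $r(v)(1-a)<n$. Therefore
$$\bigl(r(u)+r(v)\bigr)(1-a)<m+n-Ka=K(1-a).$$

Both cases contradict $r(u)+r(v)\ge K$. So every edge is coloured. ∎

**Corollary 7.** *Let $G$ be a weighted bipartite multigraph with at least one edge.*

1. *If $\Delta(G)\le\mathrm{bp}(G)-1$, then $G$ is $(2\,\mathrm{bp}(G)-1)$-choosable. In particular, $G$ satisfies the Chung–Ross conjecture.*
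2. *For rational weights, a feasible colouring with at most $\mathrm{bp}(G)+\lceil\Delta(G)\rceil$ colours can be found in deterministic polynomial time.*

*Proof.* For the first part, apply Theorem 3 with $m=\mathrm{bp}(G)$ and $n=m-1$.

For the second part, note that the construction depends on $K$ but uses no bin packing. With all lists equal to $\{1,\dots,K\}$, colouring the skeleton is ordinary bipartite edge colouring. The iteration in Lemma 2 stops after at most $|E|+1$ steps. So the construction runs in polynomial time. Put $n=\lceil\Delta(G)\rceil$, and run it for $K=2n,2n+1,\dots$ until all edges are coloured. By the proof of Theorem 3, this happens no later than $K=\mathrm{bp}(G)+n\le2|E|$. ∎

## 5 Applications

### 5.1 Clos networks

A symmetric three-stage Clos network has input, middle and output switches. Each input switch and each output switch has $m$ external links, and is joined to every middle switch by an internal link. All links have capacity $1$.

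A *request* has a rate in $(0,1]$ and joins an external input link to an external output link. A set of requests is *admissible* if it overloads no external link. A *routing* assigns one middle switch to each request so that no internal link is overloaded.

**Theorem 8.** *Let $1\le n\le m$ be an integer. Consider an admissible set of requests in which each input switch and each output switch carries total rate at most $n$. If every request is allowed to use at least $m+n$ middle switches, then there is a routing in which each request uses an allowed switch.*

*Proof.* Take the input and output switches as vertices and the requests as weighted edges. The $m$ external links of a switch partition its edges into $m$ bins. So this bipartite multigraph has $\mathrm{bp}\le m$ and $\Delta\le n$. Routings are exactly its feasible colourings by middle switches, and Theorem 3 applies. ∎

The $2m-1$ middle switches proposed by Chung and Ross therefore suffice whenever each input and output switch leaves one unit of its total capacity unused. That unit may be scattered arbitrarily over the external links. For example, it is enough that every external link is loaded to at most $1-1/m$. The allowed sets can also model failed internal links, since they may differ between requests.

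### 5.2 General multigraphs

Without bipartiteness, the skeleton alone gives the best possible bound in terms of $\lceil\Delta\rceil$. The argument below is the one by which Gajjala and Khan [7] obtain $3\lceil\Delta\rceil$ colours. We lower the degree of the skeleton by one and also count the weight of the edge being inserted.

**Theorem 9.** *Let $n\ge1$ be an integer. Every weighted multigraph with $\Delta\le n$ is $(3n-2)$-choosable. For every $n$, some such multigraph needs $3n-2$ colours.*

*Proof.* Build a skeleton as in Section 4, with degree bound $2n-1$ in place of $K$. Since $\lfloor3(2n-1)/2\rfloor=3n-2$, Theorem 1(2) colours it properly from its lists.

Insert the other edges one at a time. Let $e=uv$ be the next edge, of weight $a$, where $u$ meets $2n-1$ skeleton edges of weight at least $a$. Then $2na\le n$, so $a\le1/2$. Call a colour *blocked* at a vertex if its current load there exceeds $1-a$.

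Suppose that $n$ colours are blocked at $u$. At least $n-1$ skeleton edges at $u$ have other colours. Counting $e$ as well, we get
$$w(E_u)>n(1-a)+(n-1)a+a=n,$$
which is impossible. Similarly, if $2n-1$ colours were blocked at $v$, then
$$w(E_v)>(2n-1)(1-a)+a\ge n .$$
So at most $(n-1)+(2n-2)=3n-3$ colours are blocked at an endpoint of $e$, and some colour of $L(e)$ can be used.

For the lower bound, take a triangle whose sides have multiplicities $n$, $n-1$ and $n-1$. Give every edge the weight $n/(2n-1)>1/2$. The weight at each vertex is at most $n$. Any two of the $3n-2$ edges share an endpoint, so they all need different colours. ∎
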